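\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\ImH}{\mathrm{Im}\,\mathbb{H}}

\begin{document}

\title{Torus bundles and obstructed deformations in quaternionic Calabi--Yau geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study deformations of quaternionic Calabi--Yau manifolds, that is, compact hypercomplex manifolds with a balanced HKT metric and Obata holonomy in $SL(n,\HH)$. We compute, up to smooth factors, the Kuranishi spaces of a class of such manifolds, which are torus bundles over products of K3 surfaces. We deduce that the quaternionic analogue of the Bogomolov--Tian--Todorov theorem is false. In every dimension $4n\geq 16$ there is a simply connected quaternionic Calabi--Yau manifold for which the hypercomplex structure, and also each induced complex structure, has obstructed deformations. As a further application, we construct, for every $N$, a simply connected example with an infinitesimal deformation which extends to order $N$ but not to order $N+1$. In particular, the Kuranishi space need be neither quadratic nor reduced.
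\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Bogomolov, Tian and Todorov \cite{bog,tian,tod}, a compact K\"ahler manifold with trivial canonical bundle has unobstructed deformations. Without the K\"ahler assumption this fails, as shown for instance by the examples of Ghys \cite{ghys} and Rollenske \cite{roll}. In hypercomplex geometry the role of K\"ahler metrics is played by HKT (hyper-K\"ahler with torsion) metrics \cite{gp}, and the role of Calabi--Yau manifolds by balanced HKT manifolds \cite{v09}. We call the latter quaternionic Calabi--Yau manifolds. Their canonical bundle is holomorphically trivial, and they have a Hodge theory modelled on the K\"ahler one \cite{v02}. Examples are provided by nilmanifolds with abelian hypercomplex structures \cite{bdv} and by Swann's simply connected twists \cite{swann}.

It is natural to ask whether quaternionic Calabi--Yau manifolds are unobstructed. The deformation theory of hypercomplex structures was set up by Pedersen and Poon \cite{pp}. Grantcharov, Pedersen and Poon \cite{gpp} treated a series of quaternionic Calabi--Yau manifolds built from Heisenberg groups. They proved that all infinitesimal deformations are integrable, although the obstruction space is non-zero. Barberis, Dotti and Verbitsky \cite[Section 1.1]{bdv} suggested that some form of the Bogomolov--Tian--Todorov theorem might survive for hypercomplex nilmanifolds. We know of no obstructed quaternionic Calabi--Yau manifold in the literature. In this paper we show that such manifolds exist, that they can be simply connected, and that the obstructions can appear at an arbitrarily high order.

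The paper is organized as follows. In Section \ref{prelim} we collect the facts we need on hypercomplex manifolds, deformation functors and K3 surfaces.

In Section \ref{bundles} we associate a torus bundle $M$ over a product of K3 surfaces to a finite collection of real subspaces $L_1,\dots,L_r$ of a quaternionic vector space $U$. We equip $M$ with a family of almost hypercomplex structures and determine which of them are integrable (see Lemma \ref{bracket}). These structures are instances of the twist construction of Joyce \cite{joyce} and Swann \cite{swann}; see also \cite[Section 8]{glv}. Swann observed that a twist can be integrable even if its curvature is not an instanton. Such twists are the source of our obstructions.

Section \ref{defsec} contains the main computation, Theorem \ref{main}. Up to smooth factors, the Kuranishi space of $M$ is the scheme of all quaternionic structures on $U$ together with vectors $z_l\in U$ such that $(\ImH) z_l\subset L_l$. The proof uses the Leray spectral sequence of the bundle, as does H\"ofer's study of holomorphic principal torus bundles \cite{hofer}.

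In Section \ref{incidence} we show that these incidence conditions can express arbitrary polynomial equations (see Proposition \ref{univ}). The idea of encoding equations by incidences goes back to von Staudt. It underlies the universality theorems of Mn\"ev \cite{mnev} and Vakil \cite{vakil}.

In Section \ref{appl} we draw the consequences. Theorem \ref{btt} gives obstructed quaternionic Calabi--Yau manifolds in all dimensions $4n\geq 12$, simply connected for $4n\geq 16$. Theorem \ref{order} gives obstructions of every order. Our results concern deformations of the hypercomplex structure and of the induced complex structures. Deformations which are required to remain HKT are discussed in Remark \ref{last}.

\section{Preliminaries}\label{prelim}

We denote by $\qi,\qj,\qk$ the quaternionic units and by $i$ the imaginary unit used for complexification. The indices $a,b$ run over $1,2,3$. Pull-backs of differential forms are often omitted from the notation.

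\subsection{Hypercomplex geometry}

{\bf Linear hypercomplex structures.}
Let $U$ be a real vector space of dimension $4m$. We denote by $\mathcal H$ the variety of unital algebra homomorphisms $\rho:\HH\rightarrow\mathrm{End}(U)$ and we write $I_1,I_2,I_3$ for $\rho(\qi),\rho(\qj),\rho(\qk)$. The variety $\mathcal H\cong GL(4m,\R)/GL(m,\HH)$ is smooth, of dimension $12m^2$. For $\zeta\in S^2=\C P^1$ let $I_\zeta:=\sum\zeta_aI_a$. The $(-i)$-eigenspaces $U^{0,1}_\zeta$ of the $I_\zeta$ form a holomorphic subbundle of the trivial bundle $U_\C\otimes\mathcal O$ over $\C P^1$, and
\begin{equation}\label{degrees}
U^{0,1}\cong\mathcal O(-1)^{2m},\qquad \mathcal U:=(U_\C\otimes\mathcal O)/U^{0,1}\cong\mathcal O(1)^{2m}.
\end{equation}

{\bf Quaternionic Calabi--Yau manifolds.}
A hypercomplex structure on a manifold $M^{4n}$ is a triple of integrable complex structures with $I_1I_2=I_3$. It is preserved by a unique torsion-free connection, the Obata connection. For a hyper-Hermitian metric $g$ put $\omega_a:=g(I_a\cdot,\cdot)$ and $\Omega:=\omega_2+i\omega_3$. The form $\Omega$ has type $(2,0)$ with respect to $I_1$. The metric is HKT if $\partial\Omega=0$ and balanced if $d(\omega_1^{2n-1})=0$.

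\begin{defn}
A {\sf quaternionic Calabi--Yau manifold} is a compact hypercomplex manifold which admits a balanced HKT metric and whose Obata holonomy is contained in $SL(n,\HH)$.
\end{defn}

{\bf Twistor spaces.}
We treat two deformation problems at once. In case (H) we deform the hypercomplex structure and we put $\Sigma:=\C P^1$. In case (C) we deform the complex structure $I_1$ and we put $\Sigma:=\{(1,0,0)\}\subset\C P^1$.

In both cases let $Z:=M\times\Sigma$, with the complex structure given by $I_\zeta$ on $M\times\{\zeta\}$ and by the standard one on $\Sigma$. The projection $p:Z\rightarrow\Sigma$ is holomorphic. We denote by $\Theta_Z\subset T^{1,0}Z$ the kernel of its differential.

In case (H) the map $(x,\zeta)\mapsto(x,-\zeta)$ is anti-holomorphic. It induces anti-linear involutions $\sigma$ on all complexes and cohomology groups below, and we call the $\sigma$-invariant elements {\sf real}. In case (C) we call all elements real. Passing to real elements is an exact functor to real vector spaces.

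\subsection{Deformation functors}\label{functors}

{\bf Smooth morphisms.}
Our reference is \cite{schl}. We denote by $A$ a local Artin $\R$-algebra with maximal ideal $\mathfrak m_A$ and residue field $\R$. We write $V_A:=V\otimes A$ for a real vector space $V$, and $A_N:=\R[t]/(t^{N+1})$. The formal germ of a scheme $X$ at a real point $x$ is the functor $\widehat X_x$ of $A$-points which reduce to $x$.

A morphism of functors $F\rightarrow G$ is {\sf smooth} if the map
$$
F(A')\rightarrow F(A)\times_{G(A)}G(A')
$$
is onto for every surjection $A'\rightarrow A$. It suffices to check this for small extensions, i.e.\ when the kernel $\mathfrak a$ satisfies $\mathfrak m_{A'}\mathfrak a=0$. A tangent vector $\tau\in F(A_1)$ {\sf extends to order $N$} if it lies in the image of $F(A_N)$. The next lemma is immediate from the definitions.

\begin{lem}\label{jets}
A smooth morphism $F\rightarrow G$ is surjective on tangent vectors. A tangent vector of $F$ extends to order $N$ if and only if its image does.
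\end{lem}

{\bf Kuranishi spaces.}
Let $M$ be a compact hypercomplex manifold and $\g^\bullet$ the real differential graded Lie algebra of real elements of $\Omega^{0,\bullet}(Z,\Theta_Z)$. An element $\varphi\in\g^1$ describes the deformed distribution $\{X+\varphi X: X\in T^{0,1}Z\}$. The tensor
$$
\mathcal N(\varphi):=\db\varphi+\tfrac12[\varphi,\varphi]
$$
sends $(X,X')$ to the class of $[X+\varphi X,X'+\varphi X']$ modulo this distribution. We put
$$
\Def(A):=\{\varphi\in\g^1\otimes\mathfrak m_A:\ \mathcal N(\varphi)=0\}/\exp(\g^0\otimes\mathfrak m_A).
$$
In case (H) this is the functor of real deformations of the map $p$, which are the deformations of the hypercomplex structure \cite{pp}; see also \cite[Section 2.3]{gpp}. In case (C) it is the usual deformation functor of $(M,I_1)$, regarded over $\R$.

The formal germ of the Kuranishi space is a hull of $\Def$, see \cite{gm}. If a formal germ has a smooth morphism to $\Def$, then it is the product of this hull with a smooth germ. The deformations are {\sf obstructed} if the Kuranishi space is singular. This is the case if some tangent vector of $\Def$ does not extend to all orders.

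\subsection{K3 surfaces}\label{k3}

Let $S$ be the oriented four-manifold underlying a K3 surface. The lattice $\Gamma:=H^2(S,\mathbb Z)$ is the sum of three hyperbolic planes and two copies of $E_8(-1)$. The variety
$$
\mathcal K:=\{\kappa=(\kappa_1,\kappa_2,\kappa_3)\in\Gamma_\R^3:\ \kappa_a\cdot\kappa_b=\delta_{ab}\}
$$
is smooth, of dimension $60$. We use the following consequence of the theory of periods and of Yau's theorem (see \cite[Chapter VIII]{bhpv} and \cite[Chapter 12]{besse}). Let $\kappa^0\in\mathcal K$ and suppose that no $d\in\Gamma$ with $d\cdot d=-2$ is orthogonal to all $\kappa^0_a$. Then, after possibly changing its sign, $\kappa^0$ is the triple of K\"ahler classes of a hyper-K\"ahler structure on $S$. This structure belongs to a smooth family of hyper-K\"ahler structures with K\"ahler classes $\kappa$, where $\kappa$ runs over a neighbourhood of $\kappa^0$ in $\mathcal K$.

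Let $\Gamma_0\subset\Gamma$ be the diagonal of $E_8(-1)\oplus E_8(-1)$. It is primitive, negative definite, of rank $8$, and all its squares are divisible by $4$. So every $d\in\Gamma$ with $d\cdot d=-2$ has a non-zero component in $\Gamma_{0,\R}^\perp$, a space of signature $(3,11)$. Choose a unit vector $\kappa_1^0$ in this space which is orthogonal to none of these countably many $d$, and complete it to an orthonormal triple there. We obtain a hyper-K\"ahler structure on $S$ whose K\"ahler classes satisfy
\begin{equation}\label{kappa0}
\kappa^0_a\perp\Gamma_0 .
\end{equation}
From now on we fix any hyper-K\"ahler structure with $\kappa^0\in\mathcal K$ satisfying (\ref{kappa0}).

\section{Torus bundles over products of K3 surfaces}\label{bundles}

\subsection{The construction}

We start with the following data:

\smallskip
$\bullet$ a real vector space $U$ of dimension $4m$ with a $\Q$-structure $U_\Q$;

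$\bullet$ subspaces $L_1,\dots,L_r\subset U$, defined over $\Q$, of dimension at most $8$;

$\bullet$ a point $\rho^0\in\mathcal H$, which need not be rational.
\smallskip

For each $l$ let $c_l:\Gamma_\R\rightarrow L_l$ be the orthogonal projection to $\Gamma_{0,\R}$, followed by a linear surjection onto $L_l$ defined over $\Q$. Choose a lattice $\Lambda\subset U_\Q$ which contains $\sum_lc_l(\Gamma)$. If the $L_l$ span $U$, we take $\Lambda=\sum_lc_l(\Gamma)$. By means of the intersection form, $c_l$ is an element of $H^2(S,\Lambda)$. Let
$$
\pi:M\rightarrow B:=S^r
$$
be the principal $U/\Lambda$-bundle with Chern class $\sum_l\mathrm{pr}_l^*c_l$. Its dimension is $4n$, where $n:=r+m$. The homotopy sequence gives $\pi_1(M)=\Lambda/\sum_lc_l(\Gamma)$. Hence $M$ is simply connected if the $L_l$ span $U$. We identify elements of $U$ with fundamental vector fields on $M$.

Let $\mathcal P:=\mathcal K^r\times\mathcal H$ and $v^0:=(\kappa^0,\dots,\kappa^0,\rho^0)$. A point $v=((\kappa_{la}),\rho)$ of $\mathcal P$ close to $v^0$ defines a product hyper-K\"ahler structure on $B$. We denote by $\omega_{la}$ the K\"ahler forms of the $l$-th factor. The harmonic representative of the Chern class is
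\begin{equation}\label{curv}
F=\sum_{l,a}\omega_{la}\otimes y_{la}(v)+F^-,\qquad y_{la}(v):=c_l(\kappa_{la})\in L_l,
\end{equation}
where $F^-$ is a sum of anti-self-dual forms on the factors. Thus $F^-$ is primitive of type $(1,1)$ for every $I_\zeta$. From (\ref{kappa0}), $y(v^0)=0$.

By Hodge theory we can choose connection forms $\theta\in\Omega^1(M,U)$ with curvature $F$, which depend smoothly on $(\kappa_{la})$ and do not depend on $\rho$. Let $I(v)$ be the almost hypercomplex structure on $M$ which is the lift of that of $B$ on $\ker\theta$ and is given by $\rho$ on the vertical spaces.

\subsection{Integrability}

For $\rho\in\mathcal H$ we define a surjective linear map $\delta_\rho:(U^3)^r\rightarrow D$ by
\begin{align*}
&\text{(H)}\quad\delta_\rho(y):=(I_1y_{l1}-I_2y_{l2},\ I_2y_{l2}-I_3y_{l3})_{l},&& D:=U^{2r};\\
&\text{(C)}\quad\delta_\rho(y):=(I_2y_{l2}-I_3y_{l3})_{l},&& D:=U^r.
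\end{align*}
We put $\delta(v):=\delta_\rho(y(v))$. This is a polynomial map on $\mathcal P$. In case (H), $\delta_\rho(y)=0$ if and only if $y_{la}=I_az_l$ for (unique) vectors $z_l\in U$.

Let $Y:=B\times\Sigma$, with its twistor complex structure (which depends on $v$) and projection $q:Y\rightarrow\Sigma$. We also write $\pi$ for the map $Z\rightarrow Y$, and $T_v^{0,1}$ for the $(0,1)$-bundle of the almost complex structure on $Z$ defined by $I(v)$.

\begin{lem}\label{bracket}
i) For all sections $X,X'$ of $T_v^{0,1}$,
\begin{equation}\label{br}
[X,X']\equiv-\sum_{l,a}\omega_{la}(X,X')\,y_{la}\quad\mathrm{mod}\ T^{0,1}_v,
\end{equation}
where $y=y(v)$.

ii) For arbitrary $y\in(U^3)^r$, the right hand side of (\ref{br}) vanishes identically modulo $T_v^{0,1}$ if and only if $\delta_\rho(y)=0$.
\end{lem}

\begin{proof}
Both sides of (\ref{br}) are tensorial. The bundle $T^{0,1}_v$ is spanned by horizontal lifts $\tilde X$ of $(0,1)$-vector fields on $Y$ and by local holomorphic sections $u(\zeta)$ of $U^{0,1}$. All brackets which involve such a section $u$ vanish, while $[\tilde X,\tilde X']$ is the lift of $[X,X']$ minus $F(X,X')$. As $Y$ is a complex manifold and $F^-$ has type $(1,1)$, claim i) follows from (\ref{curv}).

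For claim ii) we may treat each $l$ separately and drop this index. At $\zeta=(1,0,0)$, the $(0,2)$-part of $\sum\omega_a\otimes y_a$ is $\frac12(\omega_2-i\omega_3)\otimes(y_2+iy_3)$. It takes values in $U^{0,1}_\zeta$ if and only if $I_1y_2=y_3$, that is, $I_2y_2=I_3y_3$. This settles case (C). In the same way, $\zeta=(0,0,1)$ gives the condition $I_1y_1=I_2y_2$. Conversely, let $y_a=I_az$. The form $\sum\omega_a\otimes I_az$ is unchanged when $(\omega_a)$ and $(I_a)$ are rotated by the same element of $SO(3)$. So the condition holds at every $\zeta$.
\end{proof}

In particular, $I(v^0)$ is a hypercomplex structure. From now on $M$, $Z$, $Y$ and $\g$ refer to this structure. The next proposition is essentially contained in \cite{swann}. We include the short proof.

\begin{prop}\label{qcy}
$M$ is a quaternionic Calabi--Yau manifold.
\end{prop}

\begin{proof}
Let $g:=g_B+\langle\theta,\theta\rangle$, for a hyper-Hermitian inner product on $U$. For suitable $(1,0)$-components $\theta^1,\dots,\theta^{2m}$ of $\theta$,
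$$
\Omega=\Omega_B+\sum_j\theta^{2j-1}\wedge\theta^{2j}.
$$
Since $F=F^-$, the forms $d\theta^j$ are primitive $(1,1)$-forms on $B$. Hence $\partial\Omega=0$. Every term in the expansion of $\omega_1^{2n-1}$ contains the factor $\omega_{B,1}^{2r-1}$, and $F\wedge\omega_{B,1}^{2r-1}=0$. So $g$ is balanced. The form $\Omega^n$ is a constant multiple of $\Omega_B^r\wedge\theta^1\wedge\dots\wedge\theta^{2m}$, and it is closed because $F\wedge\Omega_B^r=0$. As the Obata connection $\nabla$ is torsion-free, $\nabla^{0,1}\Omega^n=0$. From $\Omega(I_2\cdot,I_2\cdot)=\bar\Omega$ and $\nabla I_2=0$ we obtain $\nabla^{0,1}\bar\Omega^n=0$. Thus $\Omega^n$ is parallel and the holonomy lies in $SL(n,\HH)$.
\end{proof}

For $v$ close to $v^0$, the bundle $T^{0,1}_v$ is the graph of an element $\varphi(v)\in\g^1$. It depends smoothly on $v$, and $\varphi(v^0)=0$. The right hand side of (\ref{br}) is linear in $y$ and has the same kernel as the surjection $\delta_\rho$. This gives:

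\begin{cor}\label{nu}
There are injective linear maps $\nu_v:D\rightarrow\g^2$, depending smoothly on $v$, such that
\begin{equation}\label{Nv}
\mathcal N(\varphi(v))=\nu_v(\delta(v)).
\end{equation}
The image of $\nu:=\nu_{v^0}$ consists of the pull-backs of the forms
\begin{equation}\label{par}
\sum_{l,a}\omega_{la}^{0,2}\otimes(y_{la}\ \mathrm{mod}\ U^{0,1})\in\Omega^{0,2}(Y,q^*\mathcal U),\qquad y\in(U^3)^r.
\end{equation}
\end{cor}

\section{The deformation space}\label{defsec}

\subsection{Statement of the result}

The {\sf incidence scheme} of $(U,L_1,\dots,L_r)$ is
$$
\mathcal V:=\{(\rho,y)\in\mathcal H\times L_1^3\times\dots\times L_r^3:\ \delta_\rho(y)=0\}.
$$
In case (H) the substitution $y_{la}=I_az_l$ identifies it with
\begin{equation}\label{V}
\mathcal V=\{(\rho,z)\in\mathcal H\times U^r:\ I_az_l\in L_l\ \text{for all}\ a,l\}.
\end{equation}
Let $\mathcal W\subset\mathcal P$ be the subscheme defined by $\delta=0$. The Taylor series of $\varphi$ at $v^0$ assigns to every $w\in\widehat{\mathcal P}_{v^0}(A)$ an element $\varphi(w)\in\g^1\otimes\mathfrak m_A$. By (\ref{Nv}), it induces a morphism $\widehat{\mathcal W}_{v^0}\rightarrow\Def$.

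\begin{thm}\label{main}
In both cases (H) and (C), the morphisms
$$
\Def\longleftarrow\widehat{\mathcal W}_{v^0}\longrightarrow\widehat{\mathcal V}_{(\rho^0,0)},
$$
given by $\varphi$ and by $v\mapsto(\rho,y(v))$, are smooth. Hence the formal germ of the Kuranishi space and $\widehat{\mathcal V}_{(\rho^0,0)}$ become isomorphic after multiplication by smooth germs.
\end{thm}

The rest of this section contains the proof. We first compute some cohomology groups (Section \ref{coh}). Then we prove a linear version of the theorem (Section \ref{lin}), from which the theorem follows by lifting along small extensions (Section \ref{lift}).

\subsection{Cohomology of the base and of the fibres}\label{coh}

\begin{lem}\label{base}
i) For every holomorphic vector bundle $\mathcal E$ on $\Sigma$,
$$
H^0(Y,q^*\mathcal E)=H^0(\Sigma,\mathcal E),\qquad H^0(Y,\Theta_Y\otimes q^*\mathcal E)=0.
$$
Moreover, $H^1(Y,q^*\mathcal U)=0$.

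ii) Every real class in $H^1(Y,\Theta_Y)$ is the Kodaira--Spencer class of a tangent vector of $\mathcal K^r$ at $(\kappa^0,\dots,\kappa^0)$.

iii) Every real holomorphic section of $\mathrm{Hom}(U^{0,1},\mathcal U)$ over $\Sigma$ is the variation of the subspaces $U^{0,1}_\zeta$ along a tangent vector of $\mathcal H$ at $\rho^0$.
\end{lem}

\begin{proof}
The fibres $B_\zeta$ of $q$ are products of K3 surfaces. They have no non-zero holomorphic vector fields and $H^1(B_\zeta,\mathcal O)=0$. Together with $H^1(\Sigma,\mathcal U)=0$, this gives claim i).

We prove ii) and iii) first in case (H). Since $q_*\Theta_Y=0$, we have $H^1(Y,\Theta_Y)=H^0(\C P^1,R^1q_*\Theta_Y)$. By the K\"unneth formula and the local Torelli theorem, $R^1q_*\Theta_Y$ is the sum of $r$ copies of $\mathrm{Hom}(\ell,\ell^\perp/\ell)$, where $\ell\subset\Gamma_\C\otimes\mathcal O$ is the bundle of period lines. Under this identification, the Kodaira--Spencer class is the variation of $\ell$. The period lines are spanned by the vectors $\sum u_a\kappa^0_a$ with $\sum u_a^2=0$. They form a conic, so $\ell\cong\mathcal O(-2)$. The bundle $\ell^\perp/\ell$ is the sum of the trivial bundle with fibre $\{\kappa^0_1,\kappa^0_2,\kappa^0_3\}^\perp$ and a self-dual, hence trivial, line bundle. Therefore $R^1q_*\Theta_Y\cong\mathcal O(2)^{20r}$, and the real classes form a space of dimension $60r=\dim\mathcal K^r$.

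It remains to see that the Kodaira--Spencer map is injective. If $\dot\kappa\in T_{\kappa^0}\mathcal K$ does not move any period line, then the linear map $\kappa^0_a\mapsto\dot\kappa_a$ preserves every line of the conic. So $\dot\kappa=\lambda\kappa^0$, and $\lambda=0$ because $\dot\kappa_1\cdot\kappa^0_1=0$. Claim ii) follows.

By (\ref{degrees}), $\mathrm{Hom}(U^{0,1},\mathcal U)\cong\mathcal O(2)^{4m^2}$. Its real sections form a space of dimension $12m^2=\dim\mathcal H$. A tangent vector of $\mathcal H$ which does not move the eigenspaces $U^{0,1}_{\pm\zeta}$ of $I_\zeta$ does not move $I_\zeta$. Claim iii) follows.

In case (C) we restrict from $\C P^1$ to the point $\zeta$. Any vector in the fibre of one of the two bundles at $\zeta$ is the value of a section $s$ with $s(-\zeta)=0$. Hence it is also the value of the real section $s+\sigma s$.
\end{proof}

The map $\pi:Z\rightarrow Y$ is a proper holomorphic submersion whose fibres are complex tori. The group $U/\Lambda$ acts holomorphically on $Z$. The $(1,0)$-parts of its fundamental vector fields generate the vertical bundle, which is therefore $p^*\mathcal U$. We obtain an exact sequence of holomorphic bundles
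\begin{equation}\label{seq}
0\rightarrow p^*\mathcal U\rightarrow\Theta_Z\rightarrow\pi^*\Theta_Y\rightarrow0.
\end{equation}
For a holomorphic vector bundle $\mathcal E$ on $Y$, consider the complex
$$
Q^\bullet(\mathcal E):=\Omega^{0,\bullet}(Z,\pi^*\mathcal E)/\pi^*\Omega^{0,\bullet}(Y,\mathcal E).
$$

\begin{lem}\label{fibres}
Taking the Dolbeault classes of the restrictions to the fibres of $\pi$ gives an isomorphism
$$
H^1(Q^\bullet(\mathcal E))\cong H^0(Y,\mathcal E\otimes q^*(U^{0,1})^*).
$$
\end{lem}

\begin{proof}
The complex $Q^\bullet(\mathcal E)$ consists of the global sections of a complex of fine sheaves on $Y$. Its cohomology sheaf vanishes in degree $0$, because $\pi_*\mathcal O_Z=\mathcal O_Y$, and is $\mathcal E\otimes R^1\pi_*\mathcal O_Z$ in degree $1$. Hence $H^1(Q^\bullet(\mathcal E))=H^0(Y,\mathcal E\otimes R^1\pi_*\mathcal O_Z)$. By Grauert's theorem, $R^1\pi_*\mathcal O_Z$ is locally free and its fibres are the groups $H^{0,1}$ of the tori. As $\pi$ is a principal bundle, $R^1\pi_*\C$ is constant with fibre $U^*_\C$. On each fibre, the natural holomorphic map $U^*_\C\otimes\mathcal O_Y\rightarrow R^1\pi_*\mathcal O_Z$ is the restriction to $U^{0,1}_\zeta$. So $R^1\pi_*\mathcal O_Z=q^*(U^{0,1})^*$.
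\end{proof}

\subsection{The linearized problem}\label{lin}

Let $\dot\varphi:T_{v^0}\mathcal P\rightarrow\g^1$ be the differential of $\varphi$. Differentiating (\ref{Nv}) at $v^0$, we obtain
\begin{equation}\label{dphi}
\db\dot\varphi(\tau)\in\nu(D),\qquad\forall\,\tau\in T_{v^0}\mathcal P.
\end{equation}
The next proposition is a converse.

\begin{prop}\label{key}
Let $\psi\in\g^1$ satisfy $\db\psi\in\nu(D)$. Then $\psi=\dot\varphi(\tau)+\db\xi$ for some $\tau\in T_{v^0}\mathcal P$ and $\xi\in\g^0$.
\end{prop}

\begin{proof}
By (\ref{dphi}), we may subtract from $\psi$ terms $\dot\varphi(\tau)+\db\xi$ without affecting the hypothesis. All elements below are chosen real.

Let $\psi_Y$ be the image of $\psi$ in $\Omega^{0,1}(Z,\pi^*\Theta_Y)$. It is closed, because the elements of $\nu(D)$ take values in $p^*\mathcal U$. By Lemmas \ref{fibres} and \ref{base} i), $H^1(Q^\bullet(\Theta_Y))=0$. So the class of $\psi_Y$ comes from $H^1(Y,\Theta_Y)$. Since $\pi$ intertwines the almost complex structures of $Z$ and $Y$ for every $v$, the form $\dot\varphi(\tau)_Y$ is the pull-back of the Kodaira--Spencer form of the $\mathcal K^r$-component of $\tau$. By Lemma \ref{base} ii), we may assume that $\psi_Y$ is exact. We lift a primitive of $\psi_Y$ to a smooth section $\xi$ of $\Theta_Z$ and subtract $\db\xi$. By (\ref{seq}), $\psi$ now takes values in $p^*\mathcal U=\pi^*q^*\mathcal U$.

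By Corollary \ref{nu}, $\psi$ is closed in $Q^\bullet(q^*\mathcal U)$. By Lemmas \ref{fibres} and \ref{base} i), its class is a real holomorphic section of $\mathrm{Hom}(U^{0,1},\mathcal U)$ over $\Sigma$. For $\tau$ tangent to $\mathcal H$, the form $\dot\varphi(\tau)$ takes values in $p^*\mathcal U$. Its restriction to a fibre of $\pi$ is the constant form given by the variation of $U^{0,1}_\zeta$. By Lemma \ref{base} iii), we may assume that the class of $\psi$ vanishes. After subtracting an exact form, $\psi=\pi^*\chi$ with $\chi\in\Omega^{0,1}(Y,q^*\mathcal U)$.

Now $\db\chi$ is of the form (\ref{par}). Its restriction to the compact K\"ahler manifold $B_\zeta$ is parallel and $\db$-exact, hence zero. The forms (\ref{par}) have no component along $\Sigma$, so $\db\chi=0$. By Lemma \ref{base} i), $\chi$ is exact.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{lift}

By (\ref{kappa0}), $\Gamma_{0,\R}^3\subset T_{\kappa^0}\mathcal K$. As $c_l$ maps $\Gamma_{0,\R}$ onto $L_l$, the map
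$$
\mathcal P\rightarrow\mathcal H\times L_1^3\times\dots\times L_r^3,\qquad v\mapsto(\rho,y(v))
$$
is a submersion at $v^0$. The scheme $\mathcal W$ is the preimage of $\mathcal V$. So the second morphism is smooth.

For the first morphism, let $A'\rightarrow A$ be a small extension with kernel $\mathfrak a$. Let $w\in\widehat{\mathcal W}_{v^0}(A)$ and consider an element of $\Def(A')$ which reduces to the class of $\varphi(w)$. Gauge transformations lift from $A$ to $A'$, so this element has a representative $\varphi'$ which reduces to $\varphi(w)$. As $\mathcal P$ is smooth, $w$ lifts to some $w'\in\widehat{\mathcal P}_{v^0}(A')$. Then $\delta(w')\in D\otimes\mathfrak a$ and $\psi:=\varphi'-\varphi(w')\in\g^1\otimes\mathfrak a$. From (\ref{Nv}) and $\mathfrak m_{A'}\mathfrak a=0$,
$$
0=\mathcal N(\varphi')=\mathcal N(\varphi(w'))+\db\psi=\nu(\delta(w'))+\db\psi.
$$
By Proposition \ref{key}, $\psi=\dot\varphi(\tau)+\db\xi$ with $\tau\in T_{v^0}\mathcal P\otimes\mathfrak a$ and $\xi\in\g^0\otimes\mathfrak a$. The lift $w'':=w'+\tau$ of $w$ satisfies $\varphi(w'')=\varphi'-\db\xi$. This element is gauge equivalent to $\varphi'$. In particular, $\nu(\delta(w''))=\mathcal N(\varphi(w''))=0$. Since $\nu$ is injective, $w''\in\widehat{\mathcal W}_{v^0}(A')$. The proof of Theorem \ref{main} is complete.

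\section{Polynomial equations and incidence schemes}\label{incidence}

This section is purely algebraic. We consider case (H) and we write $\mathcal V$ as in (\ref{V}). An $A$-point $\rho$ of $\mathcal H$ is an $\HH_A$-module structure on $U_A$. We describe a germ of $\mathcal V$ by a point $\rho^0$ and a list of pairs $(L,z^0)$. Each pair contributes an unknown $z\in U_A$ which reduces to $z^0$, and the condition
\begin{equation}\label{cond}
\rho(\ImH_A)z\subset L_A.
\end{equation}

\begin{lem}\label{force}
Let $L$ be a four-dimensional $\rho^0$-submodule and $0\neq u\in L$. Let $z,z'$ be the unknowns of the pairs $(L,u)$ and $(L,\rho^0(\qj)u)$. Their conditions hold if and only if $L_A$ is a $\rho$-submodule and $z,z'\in L_A$.
\end{lem}

\begin{proof}
Suppose that the conditions hold. The map
$$
\ImH_A\oplus\ImH_A\rightarrow L_A,\qquad(h,h')\mapsto\rho(h)z-\rho(h')z'
$$
is surjective modulo $\mathfrak m_A$, hence split surjective. Modulo $\mathfrak m_A$ its kernel contains $(\qk,\qi)$. So the kernel contains a pair $(h,h')$ of invertible elements, and $z'\in\rho(\HH_A)z$. By surjectivity, $L_A\subset\rho(\HH_A)z$. Both are free direct summands of rank four of $U_A$, so they are equal. The converse is clear.
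\end{proof}

\begin{prop}\label{univ}
Let $X$ be an affine scheme of finite type over $\Q$ and $x^0\in X(\R)$. There are a space $U$, rational subspaces $L_1,\dots,L_r$ of dimension at most $8$ which span $U$, a real point $(\rho^0,z^0)$ of $\mathcal V$ and a smooth morphism
$$
\beta:\widehat{\mathcal V}_{(\rho^0,z^0)}\rightarrow\widehat X_{x^0},
$$
such that $\beta(\rho,z)$ depends only on $\rho$.
\end{prop}

\begin{proof}
After introducing coordinates for monomials, we may assume that $X\subset\mathbb A^d$ ($d\geq1$) is defined by equations of the two types
\begin{equation}\label{eqs}
\textstyle\sum_j\gamma_jx_j=\gamma_0,\qquad x_l=x_jx_k,
\end{equation}
where the $\gamma_j$ are rational and $(\gamma_1,\dots,\gamma_d)\neq0$. Let $E$ be the real vector space with rational basis $f_1,\dots,f_d,f'_1,\dots,f'_d$ and put
$$
U:=\HH e_0\oplus\HH e_1\oplus(\HH\otimes E).
$$
We refer to left multiplication as the standard module structure. For an $A$-linear map $s:E_A\rightarrow\HH_A$, let $g_s\in GL(U_A)$ be the identity on $\HH_Ae_0\oplus\HH_Ae_1$ and satisfy
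$$
g_s(h\otimes f)=h\otimes f+\mathrm{Re}(h)\,s(f)\,e_0,\qquad h\in\HH,\ f\in E.
$$
Let $\rho_s(h):=g_s\circ h\circ g_s^{-1}$. We define $s^0(f_j):=x^0_j$, $s^0(f'_j):=\qi x_j^0$ and $\rho^0:=\rho_{s^0}$. We now list the pairs $(L,z^0)$ in three steps.

\medskip
{\it Step 1.} We include the two pairs of Lemma \ref{force} for each of $\HH e_0$, $\HH e_1$ and $\HH(e_0+e_1)$. Then $\rho$ induces a module structure $\bar\rho$ on $\bar U_A$, where $\bar U:=U/\HH e_0$. Let $u_0,\dots,u_{2d}$ be the images of $e_1$, $1\otimes f_j$, $1\otimes f'_j$ in $\bar U$. Consider the quaternionic lines
$$
\HH u_j\ (j\geq0),\quad\HH(u_0+u_j)\ (j\geq1),\quad\HH(u_0+\qi u_1),\quad\HH(u_0+\qj u_1).
$$
For each of them, let $L\subset U$ be its eight-dimensional preimage, choose $u\in L\setminus\HH e_0$, and include $(L,u)$ and $(L,\rho^0(\qj)u)$. The subspaces listed so far span $U$.

By Lemma \ref{force}, applied in $U$ and in $\bar U$, the conditions say that all these subspaces are submodules. The corresponding unknowns range freely over the lifts of their base points to $L_A$, and so contribute a smooth factor.

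The invariance of the lines in $\bar U$ means that $\bar\rho$ acts in the same way on all summands $\HH_Au_j$ and commutes with right multiplication by $\qi$ and $\qj$. Thus $\bar\rho(h)$ is left multiplication by $\alpha(h)$, for a unique automorphism $\alpha$ of $\HH_A$ which reduces to the identity. Such automorphisms form the formal group of $SO(3)$, which is smooth. They preserve $\ImH_A$, so replacing $\rho$ by $\rho\circ\alpha^{-1}$ does not affect any condition (\ref{cond}). Splitting off this smooth factor, we assume that $\alpha=\mathrm{Id}$. Then $\rho$ is standard on $\HH_Ae_1$. By the invariance of $\HH_A(e_0+e_1)$, it is standard on $\HH_Ae_0$ as well.

\medskip
{\it Step 2.} For every basis vector $f$ of $E$ we include the pair
$$
(\ImH\otimes f,\ g_{s^0}(1\otimes f)).
$$
Condition (\ref{cond}), read in $\bar U$, says that $z=\lambda(1\otimes f+s(f)e_0)$, with $\lambda\in1+\mathfrak m_A$ and an element $s(f)\in\HH_A$ which reduces to $s^0(f)$. This defines a linear map $s$. The full condition then says that
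$$
\rho(h)\,g_s(1\otimes f)=h\otimes f=g_s(h\otimes f),\qquad\forall\,h\in\ImH.
$$
Hence $\rho=\rho_s$. Conversely, every $\rho_s$ satisfies the conditions of Steps 1 and 2. The scalars $\lambda$ are free. The map $s$ is determined by $\rho$, because $g_s(1\otimes f)=-\rho(\qi)(\qi\otimes f)$.

\medskip
{\it Step 3.} Let $P\subset E$ be a subspace of dimension at most two, $b:P\rightarrow\HH$ a linear map and $K\subset\R+\R\qi$ a subspace of dimension at most one, all defined over $\Q$. Let $0\neq f^0\in P$ satisfy $(s^0-b)(f^0)\in K$. To these data we associate the pair
$$
L:=\{1\otimes f+b(f)e_0:f\in P\}+\qi\otimes P+\qk\otimes P+Ke_0,\qquad z^0:=g_{s^0}(\qj\otimes f^0).
$$
Note that $\dim L\leq7$. Condition (\ref{cond}), read in $\bar U$, says that $z=g_s(\qj\otimes f+he_0)$, with $f\in P_A$ reducing to $f^0$ and $h\in\HH_A$. Then
\begin{align*}
I_1z&=\qk\otimes f+\qi he_0,\\
I_2z&=-1\otimes f+(\qj h-s(f))e_0,\\
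I_3z&=-\qi\otimes f+\qk he_0.
\end{align*}
The first and the third vector lie in $L_A$ if and only if $\qi h,\qk h\in K_A$. As $K\subset\R+\R\qi$, this means $h=0$. Therefore the pair amounts to an unknown $f\in P_A$ which reduces to $f^0$, with the condition
\begin{equation}\label{rel}
(s-b)(f)\in K_A.
\end{equation}
If $P=\R f^0$, then $f=\lambda f^0$ with a free $\lambda\in1+\mathfrak m_A$, and (\ref{rel}) reads $(s-b)(f^0)\in K_A$. We include the following pairs of this kind.

\smallskip
a) For every $j$ we take $P=\R f^0$, $b=0$ and
$$
(f^0,K)=(f_j,\R),\quad(f'_j,\R\qi),\quad(f_j+f'_j,\R(1+\qi)).
$$
The conditions say that $s(f_j)=x_j$ and $s(f'_j)=\qi x_j$, for some $x_j\in A$.

b) For a linear equation in (\ref{eqs}) we take $f^0=\sum\gamma_jf_j$, $P=\R f^0$, $b(f^0)=\gamma_0$ and $K=0$. Then (\ref{rel}) is this equation.

c) For an equation $x_l=x_jx_k$ we let $P$ be spanned by $u:=f_j+f'_l$ and $u':=f'_k$. We take $b(u)=0$, $b(u')=-1$, $K=0$ and $f^0=u-x^0_ju'$. For $f=\lambda u+\mu u'$,
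$$
(s-b)(f)=(\lambda x_j+\mu)+\qi(\lambda x_l+\mu x_k).
$$
Since $\lambda$ is a unit, (\ref{rel}) says that $\mu=-\lambda x_j$ and $x_l=x_jx_k$. Again $\lambda$ is free.

\smallskip
Altogether, $\widehat{\mathcal V}_{(\rho^0,z^0)}$ is the product of $\widehat X_{x^0}$ and a smooth germ. The projection $\beta=(x_1,\dots,x_d)$ depends only on $\rho$, since $\alpha$ and $s$ do.
\end{proof}

\section{Applications, comments and examples}\label{appl}

We begin with a case in which no obstructions occur.

\begin{exa}{\rm
Let $\dim U=4$. The space of all $z$ with $\rho(\ImH)z\subset L$ has dimension $4$ if $\dim L=4$, dimension $1$ if $\dim L=3$, and is zero otherwise. This does not depend on $\rho$, so the scheme (\ref{V}) is a vector bundle over $\mathcal H$ near $\rho^0$. By Theorem \ref{main}, the hypercomplex structure of $M$ is unobstructed. The same holds for the $T^4$-bundles over tori studied in \cite{gpp}.}
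\end{exa}

With eight-dimensional fibres, the analogue of the Bogomolov--Tian--Todorov theorem fails.

\begin{thm}\label{btt}
For every $n\geq3$ there is a quaternionic Calabi--Yau manifold $M$ of dimension $4n$, simply connected if $n\geq4$, such that:

i) the hypercomplex structure of $M$ has an infinitesimal deformation which does not extend to second order;

ii) for every $\zeta\in S^2$, the complex manifold $(M,I_\zeta)$ has an infinitesimal deformation which does not extend to second order.
\end{thm}

\begin{proof}
Let $U=\HH e_1\oplus\HH e_2$, with the standard structure $\rho^0$. Let $r=n-2$, $L_1=\HH e_1$ and $L_l=\HH e_2$ for $l\geq2$. By Proposition \ref{qcy}, the associated manifold $M$ is quaternionic Calabi--Yau. It is simply connected if $r\geq2$.

Choose $R\in\mathrm{End}_\R(U)$ with $RI_2e_1=e_2$ and $RI_3e_1=0$. The formulas
$$
I_a(t)=I_a+t[R,I_a],\qquad y_{1a}(t)=tI_ae_1,\qquad y_{la}(t)=0\quad(l\geq2)
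$$
define a tangent vector of $\widehat{\mathcal V}_{(\rho^0,0)}$, in both cases (H) and (C). An extension to second order would satisfy $I_2(t)y_{12}(t)=I_3(t)y_{13}(t)$ modulo $t^3$, with $y_{1a}(t)\in L_1\otimes A_2$. But modulo $L_1$ the coefficient of $t^2$ in the difference of the two sides is
$$
[R,I_2]I_2e_1-[R,I_3]I_3e_1=-I_2RI_2e_1+I_3RI_3e_1=-I_2e_2\neq0.
$$
So there is no such extension. Theorem \ref{main} and Lemma \ref{jets} give claim i), and claim ii) for $I_1$.

Rotating the hypercomplex structure of $M$ by an element of $SO(3)$ amounts to rotating $\kappa^0$ and $\rho^0$. This preserves (\ref{kappa0}), and $L_1$ remains a submodule. The same argument therefore applies to every $I_\zeta$.
\end{proof}

The obstruction just found is quadratic. One might still expect that the Hodge theory of HKT manifolds forces all higher obstructions to vanish. This is not the case.

\begin{thm}\label{order}
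For every $N\geq1$ there is a simply connected quaternionic Calabi--Yau manifold whose hypercomplex structure has an infinitesimal deformation which extends to order $N$ but not to order $N+1$. For $N\geq2$ it can be chosen with non-reduced Kuranishi space.
\end{thm}

\begin{proof}
The case $N=1$ is Theorem \ref{btt}. Let $N\geq2$ and apply Proposition \ref{univ} to $X=\mathrm{Spec}\,\Q[x]/(x^N)$. Let $M$ be the simply connected quaternionic Calabi--Yau manifold associated to the resulting data $(U,L_1,\dots,L_r,\rho^0)$. By Theorem \ref{main} and Lemma \ref{jets}, it suffices to study $\widehat{\mathcal V}_{(\rho^0,0)}$. We relate it to the germ at $(\rho^0,z^0)$, using that the equations (\ref{V}) are linear in $z$.

As $\beta$ is smooth, the point $x=t$ of $X(A_{N-1})$ is the image of some $(\rho,z)\in\widehat{\mathcal V}_{(\rho^0,z^0)}(A_{N-1})$. Lift $\rho$ to an $A_N$-point of $\mathcal H$ and $z$ to $U^r\otimes A_N$. The equations (\ref{V}) hold for $(\rho,z)$ modulo $t^N$, hence for $(\rho,tz)$ modulo $t^{N+1}$. Thus the tangent vector
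$$
\tau:=(\rho,tz^0)\ \mathrm{mod}\ t^2
$$
of $\widehat{\mathcal V}_{(\rho^0,0)}$ extends to order $N$.

Suppose that $\tau$ extends to order $N+1$. The extension has the form $(\rho',tz')$, where $z'$ reduces to $z^0$. Dividing the equations by $t$, we see that $(\rho',z')$ defines a point of $\widehat{\mathcal V}_{(\rho^0,z^0)}(A_N)$. So $x':=\beta(\rho',z')\in A_N$ satisfies $(x')^N=0$. Since $\rho'\equiv\rho$ modulo $t^2$ and $\beta$ depends only on its first argument, $x'\equiv t$ modulo $t^2$. Then $(x')^N=t^N\neq0$ in $A_N$, a contradiction.

Finally, $\mathcal V$ is non-reduced at $(\rho^0,z^0)$, by Proposition \ref{univ}. Its non-reduced locus is Zariski closed and invariant under rescaling of $z$. So it contains $(\rho^0,0)$. By Theorem \ref{main}, the Kuranishi space of $M$ is non-reduced.
\end{proof}

\begin{cor}
There are simply connected quaternionic Calabi--Yau manifolds for which the Kuranishi space of the hypercomplex structure is not a quadratic cone, and the differential graded Lie algebra $\g$ is not formal.
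\end{cor}

\begin{proof}
On a cone defined by homogeneous quadratic equations, a tangent vector at the vertex which extends to second order extends to all orders. If $\g$ is formal, then the Kuranishi space is such a cone \cite{gm}. Apply Theorem \ref{order} with $N\geq2$.
\end{proof}

\begin{rem}\label{last}{\rm
i) The dimension of the manifolds in Theorem \ref{order} grows with $N$. We do not know whether the order of the obstructions is bounded in each dimension.

ii) In all our examples the subscheme $\{z=0\}\subset\mathcal V$ is smooth. By the proof of Proposition \ref{qcy}, the corresponding structures are quaternionic Calabi--Yau. The obstructed directions found above are not tangent to it. Hence our results do not decide whether a hypercomplex structure together with a balanced HKT metric, deformed as a pair, is always unobstructed.}
\end{rem}

\end{document}
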